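\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\reg}{reg}
\newcommand{\one}{\mathbf{1}}

\title{\bf $L^p$-cohomology, truncation and the Kato class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(M,g)$ be a possibly incomplete Riemannian manifold with finite volume and a Sobolev
inequality. Bei compared its $L^q$ and $L^2$ cohomology when the negative part of the
Weitzenb\"ock curvature is in the Kato class and the absolute Hodge Laplacian is the
Friedrichs one. His proof rests on the $L^p$-$L^q$ theory of the heat semigroup on forms.
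We give a short, self-contained proof in which that theory is replaced by a single test form
in the Weitzenb\"ock formula. The argument treats all $2\leq q\leq\infty$ at once and needs
no closed range assumption.
\end{abstract}

\tableofcontents

\section*{Introduction}

By the work of Cheeger \cite{Ch} and Youssin \cite{Yo}, the $L^q$-cohomology of a space with
conic singularities computes intersection cohomology, for a perversity that depends on $q$.
A comparison between different exponents therefore carries topological information. On any
Riemannian manifold $(M,g)$ of finite volume an $L^q$-form with $q\geq 2$ is square
integrable, and this gives a map
$$\gamma:H^k_{q,\max}(M,g)\rightarrow H^k_{2,\max}(M,g).$$
Bei \cite{Bei} found curvature conditions under which $\gamma$ is injective or bijective.
The purpose of this paper is to give a simpler proof of his two main results.

The first section fixes the notation, of which we need the following here. The function
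$\ell_j^-\geq 0$ is the negative part of the lowest eigenvalue of the curvature term in the
Weitzenb\"ock formula on $j$-forms, $\mathcal{K}(M)$ is the Kato class, and
$\Delta_{j,\mathrm{abs}}$, $\Delta_j^{\mathcal{F}}$ are the absolute and the Friedrichs
extension of the Hodge Laplacian. We call the degree $j$ \emph{admissible} if
\begin{itemize}
\item $\ell_j^-\in\mathcal{K}(M)$;
\item $\Delta_{j,\mathrm{abs}}=\Delta_j^{\mathcal{F}}$.
\end{itemize}
The degree $-1$ is admissible by convention. The second section proves the next two theorems.

\begin{teo}
\label{A}
Let $(M,g)$ be a possibly incomplete Riemannian manifold of dimension $m>2$ and finite volume,
with a continuous inclusion
\begin{equation}
\label{sob}
W^{1,2}_0(M,g)\hookrightarrow L^{\nu}(M,g),\qquad \nu:=\frac{2m}{m-2}.
\end{equation}
If $k$ is admissible, then for every $2\leq q\leq\infty$ the space
$\mathcal{H}^k_{2,\mathrm{abs}}(M,g):=\ker(\Delta_{k,\mathrm{abs}})$ is continuously included in
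$L^q\Omega^k(M,g)$, and the induced linear map
$$\beta_q:\overline{H}^k_{2,\max}(M,g)\rightarrow\overline{H}^k_{q,\max}(M,g)$$
is injective.
\end{teo}

\begin{teo}
\label{B}
Let $(M,g)$ have dimension $m>2$ and finite volume, assume \eqref{sob}, and let
$2\leq q\leq\infty$.
\begin{enumerate}
\item If $k-1$ is admissible, then $\gamma:H^k_{q,\max}(M,g)\rightarrow H^k_{2,\max}(M,g)$ is
injective and $\im(d_{k-1,\max,q})$ is closed in $L^q\Omega^k(M,g)$.
\item If $k-1$ and $k$ are admissible, then $\gamma$ is an isomorphism.
\end{enumerate}
\end{teo}

Th.~\ref{A} is \cite[Th.~0.1]{Bei}. Th.~\ref{B} contains \cite[Th.~0.2]{Bei}, where the target
of $\gamma$ is written $H^k_2(M,g)$. There one also assumes that $q<\infty$, that the ranges of
$d_{k-1,\max,q}$ and $d_{k-1,\max,2}$ are closed, and that both degrees are admissible even for
the injectivity. The $L^p$-Stokes theorem of \cite{Bei} is a separate result, which we do not
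discuss.

The proofs in \cite{Bei}, the only ones we know of, start from $L^q$-$L^q$ and $L^2$-$L^q$
bounds for $e^{-t\Delta_k^{\mathcal{F}}}$. These come from the equivalence of \eqref{sob} with a
heat kernel upper bound, together with the Kato-Simon inequality and the $L^p$ theory of
covariant Schr\"odinger semigroups with Kato potentials \cite[Chap.~VI, VII, IX]{Gu}. To prove
that $\gamma$ is injective one then regularizes a primitive by the heat flow, commutes the flow
with $d$, extracts a weak limit in $L^q$, and concludes by duality and the closed range
assumption.

None of these tools is used below. It turns out that the primitive of least $L^2$ norm is
already in $L^q$, so that there is nothing to regularize. This fact and the boundedness of
harmonic forms are two cases of one inequality,
\begin{equation}
\label{main}
\|\eta\|_q\leq C\big(\|(d+d^t)\eta\|_q+\|\eta\|_2\big),\qquad 2\leq q\leq\infty,
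\end{equation}
valid on the minimal $L^2$ domain of $d+d^t$. We prove it by testing the Weitzenb\"ock formula
against $(|\eta|-tw)_+\,\eta/|\eta|$, where $1\leq w\leq 2$ is an explicit function supplied by
the Kato condition. The scalar heat kernel appears only in the construction of $w$, because the
Kato class is defined through it.

The ingredients have a long history. Truncation at a level is the method of De Giorgi \cite{DG}
and Stampacchia \cite{St}, and choosing the levels by their measure is a discrete form of the
rearrangement technique, see \cite{Ta}. Li \cite{Li} bounded harmonic forms on compact manifolds
by combining the Bochner formula with a Sobolev inequality. Bounded positive supersolutions, or
gauge functions, are a classical way to handle Kato potentials. The closest works in this
respect are Carron \cite{Ca}, who combines a gauge function with a Sobolev inequality to bound
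scalar subsolutions, and Carron-Mondello-Tewodrose \cite[Cor.~3.2]{CMT}, of which
Lemma~\ref{weight} is an easy variant. For the general relation between inequalities for
primitives and cohomology see Gol'dshtein-Troyanov \cite{GT}. What we add is the reduction of
Bei's theorems to \eqref{main} and the direct proof of \eqref{main} under his hypotheses.

The third section records what the two theorems give on stratified pseudomanifolds.

\section{Background material}

\subsection{$L^p$-cohomology and the Hodge Laplacian}

Forms are real, integrals are taken with respect to $\dvol_g$, and $\langle\cdot,\cdot\rangle$,
$|\cdot|$ are the pointwise inner product and norm. We write $\|\cdot\|_q$ for the $L^q$ norm,
with $1/\infty=0$, and $a_+:=\max\{a,0\}$. The operator $d_{j,\max,q}$ is the distributional
exterior derivative on the domain $\{\eta\in L^q\Omega^j(M,g):d\eta\in L^q\Omega^{j+1}(M,g)\}$, and
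$$H^k_{q,\max}(M,g):=\frac{\ker(d_{k,\max,q})}{\im(d_{k-1,\max,q})},\qquad
\overline{H}^k_{q,\max}(M,g):=\frac{\ker(d_{k,\max,q})}{\overline{\im(d_{k-1,\max,q})}}.$$
If the volume is finite and $q\geq2$, the inclusion $L^q\hookrightarrow L^2$ is continuous and
commutes with $d$. It thus induces $\gamma$, and also a map $\overline{\gamma}$ between the
reduced groups.

Let $d^t$ be the formal adjoint of $d$ and put $D:=d+d^t$. We denote by $D_{j,\min}$ the $L^2$
closure of the restriction of $D$ to $\Omega^j_c(M)$, the smooth $j$-forms of compact support.
The two self-adjoint extensions of the Hodge Laplacian that concern us are, see \cite{BL},
$$\Delta_j^{\mathcal{F}}=D_{j,\min}^*D_{j,\min},\qquad
\Delta_{j,\mathrm{abs}}=d_{j,\max,2}^*\,d_{j,\max,2}+d_{j-1,\max,2}\,d_{j-1,\max,2}^*.$$
The kernel of the second is
$\mathcal{H}^j_{2,\mathrm{abs}}(M,g)=\ker(d_{j,\max,2})\cap\im(d_{j-1,\max,2})^{\perp}$, so each
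class in $\overline{H}^j_{2,\max}(M,g)$ has exactly one representative in it. The equality of the
two extensions is used only through the following

\begin{lemma}
\label{domain}
Assume $\Delta_{j,\mathrm{abs}}=\Delta_j^{\mathcal{F}}$. If $\eta\in\mathcal{D}(d_{j,\max,2})$ is
orthogonal to $\im(d_{j-1,\max,2})$, then $\eta\in\mathcal{D}(D_{j,\min})$ and $D\eta=d\eta$.
\end{lemma}

\begin{proof}
The operator $T:=d_{j,\max,2}\oplus d_{j-1,\max,2}^*$, defined on the intersection of the two
domains, is closed. The self-adjoint operator $T^*T$ extends $\Delta_{j,\mathrm{abs}}$, hence
equals it. Every closed densely defined operator $T$ has the same domain as $(T^*T)^{1/2}$, so
$T^*T=D_{j,\min}^*D_{j,\min}$ gives $\mathcal{D}(T)=\mathcal{D}(D_{j,\min})$. Finally, the
orthogonality assumption says that $\eta\in\ker(d_{j-1,\max,2}^*)$.
\end{proof}

\subsection{The Kato class}

Let $\nabla$ be the Levi-Civita connection. The Weitzenb\"ock formula on $j$-forms reads
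$\Delta_j=\nabla^t\nabla+L_j$. At each point, $\ell_j^-$ is the least nonnegative number such
that $L_j\geq-\ell_j^-$; it is a continuous function. We also recall that
$|D\xi|\leq\sqrt{m}\,|\nabla\xi|$, since $D=\sum_i(e_i^{\flat}\wedge-\,\iota_{e_i})\nabla_{e_i}$
in an orthonormal frame and each operator in brackets is an isometry.

Let $p(s,x,y)$ be the kernel of $e^{-s\Delta_0^{\mathcal{F}}}$, and for a function $V\geq0$ put
$P_sV(x):=\int_Mp(s,x,y)V(y)\dvol_g(y)$. We have $p\geq0$, $P_s1\leq1$ and $P_{s+s'}=P_sP_{s'}$,
see \cite{Gr}. By definition $V\in\mathcal{K}(M)$ if
$$\lim_{\tau\rightarrow0^+}\ \sup_{x\in M}\int_0^{\tau}P_sV(x)\,ds=0.$$

\begin{lemma}
\label{weight}
Let $V\in\mathcal{K}(M)$ be continuous and nonnegative. There are $\lambda>0$ and $w\in C^1(M)$,
with $1\leq w\leq2$, such that every compactly supported Lipschitz function $v\geq0$ satisfies
\begin{equation}
\label{gauge}
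\int Vwv\leq\int\big(\langle dw,dv\rangle+\lambda wv\big),\qquad
\int Vv^2\leq\int\big(\tfrac12|dv|^2+\lambda v^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\tau>0$ with $\int_0^{\tau}P_sV\,ds\leq1/8$ on $M$. Applying $P_{n\tau}$ we get the same
bound for the integral over $[n\tau,(n+1)\tau]$. Hence, with $\lambda:=1/\tau$,
$$0\leq h:=\int_0^{\infty}e^{-\lambda s}P_sV\,ds\leq\frac18\sum_{n\geq0}e^{-n}\leq\frac14.$$
We have $(\Delta_0+\lambda)h=V$ as distributions. Indeed, if $V$ is replaced by
$V\one_E\in L^2$ with $E$ compact, this is the Laplace transform formula for the resolvent, and
we let $E$ exhaust $M$ using monotone convergence. So $\Delta_0h$ is locally bounded, and by
interior elliptic regularity we may take $h\in C^1(M)$. Put $w:=1+4h$. Then
$(\Delta_0+\lambda)w=\lambda+4V\geq2Vw$, that is
$$2\int Vw\psi\leq\int\big(\langle dw,d\psi\rangle+\lambda w\psi\big)$$
for all compactly supported Lipschitz $\psi\geq0$. The choice $\psi=v$ gives the first inequality
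in \eqref{gauge}. The choice $\psi=v^2/w$ gives the second, by Picone's identity
$\langle dw,d(v^2/w)\rangle=|dv|^2-|dv-(v/w)dw|^2$.
\end{proof}

\section{Some applications of truncation}

\subsection{Truncation and the Hodge-de Rham operator}

In this subsection we assume that $m>2$, that \eqref{sob} holds and that
$V:=\ell_j^-\in\mathcal{K}(M)$. The volume may be infinite. We fix $w$ and $\lambda$ as in
Lemma~\ref{weight}.

\begin{lemma}
\label{trunc}
There is $K>0$ such that, for all $\eta\in\mathcal{D}(D_{j,\min})$ and $t\geq0$, the function
$f:=|\eta|/w$ satisfies
\begin{equation}
\label{level}
\|(f-t)_+\|_{\nu}\leq K\,\big\|(|D\eta|+f)\one_{\{f>t\}}\big\|_2.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\eta\in\Omega^j_c(M)$. Put
$$u:=|\eta|,\qquad v:=(u-tw)_+=w\,(f-t)_+,\qquad A:=\{f>t\}.$$
On the open set $A$ write $\eta=ue$, with $e$ smooth and $|e|=1$. Our test form is $\xi:=ve$ on
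$A$ and $\xi:=0$ elsewhere. It is Lipschitz with compact support, being equal to $\eta$ if $t=0$
and to $(1-tw/\max\{u,tw\})\eta$ if $t>0$. In particular $\nabla\xi$ and $dv$ vanish almost
everywhere outside $A$. On $A$ we have $u=v+tw$ and $\langle\nabla e,e\rangle=0$. Therefore
$|\nabla\xi|^2=|dv|^2+v^2|\nabla e|^2\geq|dv|^2$ and
\begin{align*}
\langle\nabla\eta,\nabla\xi\rangle&=\langle du,dv\rangle+uv|\nabla e|^2
\geq|\nabla\xi|^2+t\langle dw,dv\rangle,\\
\langle L_j\eta,\xi\rangle&\geq-Vuv=-Vv^2-tVwv.
\end{align*}
We add these inequalities and integrate. The Weitzenb\"ock formula and \eqref{gauge} give
$$\int\langle D\eta,D\xi\rangle\geq\int\big(|\nabla\xi|^2-Vv^2\big)
+t\int\big(\langle dw,dv\rangle-Vwv\big)\geq\frac12\|\nabla\xi\|_2^2-\lambda\int uv.$$
The left hand side is at most
$\sqrt{m}\int_A|D\eta||\nabla\xi|\leq m\int_A|D\eta|^2+\frac14\|\nabla\xi\|_2^2$. Hence
\begin{equation}
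\label{energy}
\|dv\|_2^2\leq\|\nabla\xi\|_2^2\leq4\int_A\big(m|D\eta|^2+\lambda u^2\big).
\end{equation}
Since $(f-t)_+\leq v\leq u\one_A\leq2f\one_A$, the Sobolev inequality \eqref{sob} applied to $v$
yields \eqref{level}.

For general $\eta$, take $\eta_i\in\Omega^j_c(M)$ converging to $\eta$ in the graph norm of $D$
and almost everywhere, and put $f_i:=|\eta_i|/w$. Let $s>t$. Then
$|D\eta_i|+f_i\rightarrow|D\eta|+f$ in $L^2$, and $\limsup_i\one_{\{f_i>s\}}\leq\one_{\{f>t\}}$
almost everywhere. Apply \eqref{level} to $\eta_i$ at the level $s$, and use Fatou's lemma on the
left and dominated convergence on the right. This gives
$\|(f-s)_+\|_{\nu}\leq K\|(|D\eta|+f)\one_{\{f>t\}}\|_2$, and we let $s$ decrease to $t$.
\end{proof}

From here on, the proof of \eqref{main} uses only the inequalities of H\"older and Chebyshev.

\begin{teo}
\label{estimate}
There is $C>0$ with the following property. If $2\leq q\leq\infty$,
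$\eta\in\mathcal{D}(D_{j,\min})$ and $D\eta\in L^q$, then $\eta\in L^q\Omega^j(M,g)$ and
$$\|\eta\|_q\leq C\big(\|D\eta\|_q+\|\eta\|_2\big).$$
\end{teo}

\begin{proof}
Let $f:=|\eta|/w$. Fix an integer $N\geq0$ with $K2^{-N/m}\leq1/2$ and $2^{-N}\leq\vol_g(M)$.
For $n\geq N$ let $t_n$ be the infimum of those $t\geq0$ for which $\vol_g\{f>t\}\leq2^{-n}$.
The sequence $t_n$ is nondecreasing and, as $f\in L^2$,
$$t_n\leq2^{n/2}\|f\|_2,\qquad\vol_g\{f>t_n\}\leq2^{-n}\leq\vol_g\{f\geq t_n\}.$$
Split $f=\min\{f,t_n\}+(f-t_n)_+$ and put
$$b_n:=\|D\eta\|_q+\|\min\{f,t_n\}\|_q,\qquad r_n:=\|(f-t_n)_+\|_{\nu}.$$
Both the $L^2$ and the $L^{\infty}$ norm of $\min\{f,t_n\}$ are at most $2^{n/2}\|f\|_2$, so
$b_n\leq\|D\eta\|_q+2^{n/2}\|\eta\|_2$. Moreover $r_n$ is finite by \eqref{level}. Since
$\frac12-\frac1\nu=\frac1m$, H\"older's inequality on $\{f>t_n\}$ turns \eqref{level} into
$$r_n\leq K2^{-n(\frac12-\frac1q)}b_n+K2^{-n/m}r_n,\qquad\text{whence}\qquad
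r_n\leq2K2^{-n(\frac12-\frac1q)}b_n.$$
Integrating over $\{f\geq t_{n+1}\}$ only, we also see that
$r_n\geq(t_{n+1}-t_n)2^{-(n+1)/\nu}$. Now $\min\{f,t_{n+1}\}$ exceeds $\min\{f,t_n\}$ by at most
$(t_{n+1}-t_n)\one_{\{f>t_n\}}$, and so
$$b_{n+1}-b_n\leq(t_{n+1}-t_n)2^{-n/q}\leq4K2^{-n/m}b_n.$$
Thus $b_n\leq Bb_N$ for all $n\geq N$, where $B:=\prod_{i\geq0}(1+4K2^{-i/m})<\infty$. Since
$\vol_g\{f>t_n\}\rightarrow0$, the functions $\min\{f,t_n\}$ increase to $f$ almost everywhere.
We conclude that
$$\|\eta\|_q\leq2\|f\|_q\leq2Bb_N\leq2B\big(\|D\eta\|_q+2^{N/2}\|\eta\|_2\big),$$
and neither $B$ nor $N$ depends on $\eta$ or $q$.
\end{proof}

\subsection{Truncation and $L^p$-cohomology}

We now assume that $m>2$, that \eqref{sob} holds, that $\vol_g(M)<\infty$ and that
$2\leq q\leq\infty$.

\begin{teo}
\label{beta}
If $k$ is admissible, then $\mathcal{H}^k_{2,\mathrm{abs}}(M,g)$ is continuously included in
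$L^q\Omega^k(M,g)$ and $\beta_q$ is injective.
\end{teo}

\begin{proof}
Let $\omega\in\mathcal{H}^k_{2,\mathrm{abs}}(M,g)$. By Lemma~\ref{domain} we have
$\omega\in\mathcal{D}(D_{k,\min})$ and $D\omega=0$, so $\|\omega\|_q\leq C\|\omega\|_2$ by
Th.~\ref{estimate}. In particular $\omega\in\ker(d_{k,\max,q})$. The map $\beta_q$ sends the
reduced $L^2$ class of $\omega$ to its reduced $L^q$ class. It is injective because
$\overline{\gamma}\circ\beta_q$ is the identity.
\end{proof}

\begin{rem}
Harmonic forms are smooth, so each class in the image of $\beta_{\infty}$ has a smooth bounded
representative. This is the additional assertion made in \cite[Th.~2.1]{Bei}.
\end{rem}

\begin{teo}
\label{gamma}
If $k-1$ is admissible, then $\gamma$ is injective.
\end{teo}

\begin{proof}
The case $k=0$ is trivial. Let $k\geq1$ and suppose that $\omega\in L^q\Omega^k(M,g)$ equals
$d\eta$ for some $\eta\in\mathcal{D}(d_{k-1,\max,2})$. After subtracting its projection onto
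$\ker(d_{k-1,\max,2})$, we may assume that $\eta$ is orthogonal to this kernel, and hence to
$\im(d_{k-2,\max,2})$. By Lemma~\ref{domain} we have $\eta\in\mathcal{D}(D_{k-1,\min})$ and
$D\eta=\omega\in L^q$. Th.~\ref{estimate} gives $\eta\in L^q$, so $\omega\in\im(d_{k-1,\max,q})$.
\end{proof}

\begin{cor}
\label{iso}
If $k-1$ and $k$ are admissible and $\im(d_{k-1,\max,2})$ is closed, then $\gamma$ is an
isomorphism.
\end{cor}

\begin{proof}
Each class in $H^k_{2,\max}(M,g)=\overline{H}^k_{2,\max}(M,g)$ has a representative in
$\mathcal{H}^k_{2,\mathrm{abs}}(M,g)$, which is a closed $L^q$-form by Th.~\ref{beta}. So
$\gamma$ is surjective, and it is injective by Th.~\ref{gamma}.
\end{proof}

This completes the proof of Th.~0.1 and Th.~0.2 of \cite{Bei}. To obtain the stronger
Th.~\ref{B} it remains to see that the ranges are automatically closed, which follows from a
standard compactness argument.

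\begin{prop}
If $k-1$ is admissible, then $\im(d_{k-1,\max,q})$ is closed for every $2\leq q\leq\infty$.
\end{prop}

\begin{proof}
Th.~\ref{gamma} says that $\im(d_{k-1,\max,q})=L^q\Omega^k(M,g)\cap\im(d_{k-1,\max,2})$, so it
suffices to treat $q=2$. If the range were not closed, there would be
$\eta_i\in\mathcal{D}(d_{k-1,\max,2})$, orthogonal to $\ker(d_{k-1,\max,2})$, with
$\|\eta_i\|_2=1$ and $\|d\eta_i\|_2\rightarrow0$. By Lemma~\ref{domain} they are bounded in
$\mathcal{D}(D_{k-1,\min})$. Take $t=0$ in \eqref{level}, and in \eqref{energy} extended by
density: this shows that $\|\eta_i\|_{\nu}$ and $\|\nabla\eta_i\|_2$ are bounded. By Rellich's
theorem a subsequence converges in $L^2_{\mathrm{loc}}$. It converges in $L^2$, because
$\|\eta_i\one_{M\setminus E}\|_2\leq\vol_g(M\setminus E)^{1/m}\|\eta_i\|_{\nu}$ is uniformly
small for large compact sets $E$. The limit has norm one, lies in $\ker(d_{k-1,\max,2})$ and is
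orthogonal to it, a contradiction.
\end{proof}

\section{A topological application}

Let $X$ be a compact oriented smoothly Thom-Mather stratified pseudomanifold of dimension $m>2$,
with an iterated conic metric $g$ on its regular part; we follow the conventions of
\cite[\S3]{Bei}. Then $(\reg(X),g)$ has finite volume and satisfies \eqref{sob}, see
\cite[Prop.~2.2]{ACM}. For $2\leq r<\infty$, Youssin's theorem \cite{Yo} identifies
$H^k_{r,\max}(\reg(X),g)$ with the finite dimensional intersection cohomology group
$I^{q_r}H^k(X,\mathbb{R})$, where $q_r(c):=c-1-\lceil c/r\rceil$. In particular the reduced and
unreduced groups agree. Note that $q_2$ is the lower middle perversity $\underline{m}$.

\begin{cor}
Let $2\leq r<\infty$. If $k$ is admissible for $(\reg(X),g)$, then
$$\dim I^{\underline{m}}H^k(X,\mathbb{R})\leq\dim I^{q_r}H^k(X,\mathbb{R}).$$
If $k-1$ is admissible, then the opposite inequality holds.
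\end{cor}

\begin{proof}
Apply Th.~\ref{A} and the first part of Th.~\ref{B}, respectively.
\end{proof}

The first inequality, and the equality when both degrees are admissible, were obtained by Bei,
see \cite[Th.~0.4]{Bei}. The corollary shows that the opposite inequality requires no hypothesis
in degree $k$.

\end{document}
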